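# Dimerization in $SU(n)$ Chains with Arbitrary Singlet-Projector Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract**: I consider the spin-$S$ chains, $n=2S+1\ge3$, whose Hamiltonian is any translation-invariant, finite-range polynomial in the nearest-neighbour singlet projectors, with couplings of any sign and size. I define a dimerization order parameter for this whole class. I prove that it equals $\pm1$ in two $SU(n)$-invariant ground states, unless magnetic excitations confined to $\ell$ sites can cost an arbitrarily small multiple of $1/\ell$. I also prove, with no assumption on the couplings, that the gap of an even ring of $L$ sites is $o(1/L)$. None of these chains can therefore be conformally critical with a unique vacuum. The proofs use neither integrability, nor positive loop weights, nor large $n$.

PACS numbers: 75.10.Jm, 75.10.Pq, 05.50.+q

&nbsp;

The $SU(n)$ antiferromagnetic chain of spins $S$, with $n=2S+1$, is defined by

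$$H=-\sum_iP_i, \tag{1}$$

where $P_i$ projects onto the singlet of spins $i$ and $i+1$. For $S=1$ this is the pure biquadratic chain. Barber and Batchelor [1], Klümper [2] and Affleck [3] obtained its exact energy and gap, which are those of a spin-$\frac12$ $XXZ$ chain. Xian [4] then combined the $XXZ$ mapping with Baxter's staggered magnetization [5] to find the dimerization order parameter,

$$|\langle P_{i-1}-P_i\rangle|=\frac{\sqrt{n^2-4}}{n}\prod_{k\ge1}\tanh^2k\theta,\qquad 2\cosh\theta=n. \tag{2}$$

Using the loop representation of Aizenman and Nachtergaele [6], dimerization was proved by Nachtergaele and Ueltschi [7] for $S\ge8$, and by Aizenman, Duminil-Copin and Warzel [8], together with a gap, for all $S\ge1$. D'Alimonte [9] has recently proved Baxter's formula for the isotropic six-vertex model. Björnberg and co-workers [10] proved dimerization in nearest-neighbour $O(n)$ chains at large $n$.

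These results need either the special structure of the solvable model or a large $n$. In this paper I take any $n\ge3$ and any Hamiltonian

$$H=\sum_xh_x,\qquad h_x=h(P_{x+1},\dots,P_{x+r-1}), \tag{3}$$

where $h$ is a fixed Hermitian polynomial and $r$ is finite. An example, which contains the multi-spin couplings of Ref. [11], is

$$H=-\sum_i\big[J_1P_i+J_2(P_iP_{i+1}+P_{i+1}P_i)+J_3P_iP_{i+2}\big] \tag{4}$$

with arbitrary real $J_1,J_2,J_3$. One may ask whether such couplings can melt the dimer order into a critical liquid like that of the spin-$\frac12$ chain. Gorbenko, Rychkov and Zan [12] argued that the fixed points of the related $n^2$-state Potts model are complex for $n>2$. Eck and Fendley [13] closed the gap of the biquadratic chain with a higher conserved charge, and found a quadratic rather than a relativistic dispersion. I shall show that there is an obstruction for every Hamiltonian of Eq. (3).

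After a rotation of every second spin, the singlet becomes $n^{-1/2}\sum_{c=1}^n|cc\rangle$. I call $c$ the colour, and write $T$ for translation by one site in this basis. Each $P_i$ is invariant under $g\in U(n)$, acting as $g$ on odd sites and as $\bar g$ on even sites.

I call a state $\omega=\langle\cdot\rangle$ of the infinite chain *symmetric* if it is translation invariant and its density matrix on each interval is a polynomial in the $P_i$ of that interval. Every $H$ of Eq. (3) has a symmetric ground state. Indeed, the ground-state projector of an open chain is such a polynomial, tracing out an end spin preserves this property, and one can take a limit of spatial averages. For a symmetric ground state I define the local spin gap

$$\Delta(\ell)=\inf_F\frac{\langle F[H,F]\rangle}{\langle F^2\rangle}, \tag{5}$$

where $F$ runs over the Hermitian operators on $\ell$ consecutive sites with zero $SU(n)$ average and $\langle F^2\rangle>0$. The two results are as follows.

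*Result 1. Let $\omega$ be a symmetric ground state of Eq. (3), with $n\ge3$, and suppose that $\Delta(\ell)\ge\kappa/\ell$ for some $\kappa>0$ and all large $\ell$. Then $\omega=\frac12(\omega_++\omega_-)$, where $\omega_\pm$ are $SU(n)$-invariant ground states exchanged by $T$. There are local $SU(n)$-invariant observables $D_k$, with $\|D_k\|\le1$ and independent of $H$, such that*

$$\lim_{k\to\infty}\omega_\pm(T^xD_k)=\pm(-1)^x. \tag{6}$$

*Result 2. Let $E_0\le E_1$ be the two lowest eigenvalues, counted with multiplicity, of Eq. (3) on a ring of even length $L$. For every $n\ge3$ and every $h$,*

$$\lim_{L\to\infty}L\,(E_1-E_0)=0. \tag{7}$$

*More precisely, suppose that along a sequence of lengths the ground state is unique and all states orthogonal to the $SU(n)$ singlets lie at least $\kappa/L$ above it. Then there is a state whose momentum differs by $\pi$ and whose excitation energy is $o(1/L)$.*

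The hypothesis of Result 1 holds whenever there is a spin gap, as for Eq. (1), even if singlet excitations are gapless. It also allows the $1/\ell$ scaling expected at a conformal point. For comparison, the Lieb-Schultz-Mattis argument [14] gives only $E_1-E_0=O(1/L)$, and only for half-odd-integer $S$. Neither result is expected for $n=2$, where Eq. (1) is the Heisenberg chain.

Both proofs use the known description of colour configurations as walks on a tree [15]. Regard the colours as generators of a group whose only relations are $c^2=1$. Its Cayley graph is a tree with one edge of each colour at every vertex. A configuration $(c_x)$ defines the walk $u_0=1$, $u_x=u_{x-1}c_x$. A vertex is even or odd according to its distance from the root $1$.

The operator $P_x$ vanishes unless $u_{x-1}=u_{x+1}$, and then it averages $u_x$ over the $n$ neighbours of that vertex. Hence a symmetric state has three properties:

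(a) It is $U(n)$ invariant.

(b) Its density matrix on an interval connects only configurations with the same product of colours.

(c) The probability law of $(u_x)_{x\ge0}$ is invariant under all automorphisms of the uncoloured tree that fix the root.

I identify diagonal operators with functions of the configuration. The letter $C$ denotes constants that depend only on $n$, $h$ and $\kappa$.

Two elementary estimates will be used repeatedly. Let $\varphi_e$ be $\sqrt{n/2}$ on edges of colour 1, $-\sqrt{n/2}$ on edges of colour 2, and zero otherwise. Let $f_e$ be real weights that depend only on the uncoloured walk and vanish outside some finite path. (A path never backtracks.) A random automorphism in (c) makes the colours along this path a Markov chain which jumps to each other colour with equal probability. The covariance of $\varphi$ at separation $d$ is then $(1-n)^{-d}$, and its Fourier transform is at least $(n-2)/n$. Thus

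$$F=\sum_ef_e\varphi_e\quad\text{obeys}\quad\langle F^2\rangle\ge\frac{n-2}{n}\Big\langle\sum_ef_e^2\Big\rangle. \tag{8}$$

This $F$ is odd under the exchange of colours 1 and 2, so its $SU(n)$ average is zero.

For the second estimate, call a *move at $x$* any change of the walk that affects only $u_{x+1},\dots,u_{x+r-1}$. The term $h_x$ produces only such moves. For a real diagonal $F$, let $|\nabla_xF|$ be its largest change under a move at $x$. In a ground state $\langle F[H,F]\rangle=\frac12\langle[F,[H,F]]\rangle$, and $[F,[h_x,F]]$ has matrix elements $-h_x(\mathbf c,\mathbf c')(F(\mathbf c)-F(\mathbf c'))^2$. Every density matrix satisfies $|\rho(\mathbf c,\mathbf c')|^2\le\rho(\mathbf c,\mathbf c)\rho(\mathbf c',\mathbf c')$, so

$$\langle F[H,F]\rangle\le C\sum_x\langle|\nabla_xF|^2\rangle. \tag{9}$$

To see what the order parameter should be, consider perfect dimerization. The colours come in equal pairs, and the walk returns to one central vertex at every second step. That vertex is even for one dimer pattern and odd for the other. I shall show that a centre also exists under the hypothesis of Result 1, and take its parity as the order parameter. This last step is in the spirit of Aizenman, Goldstein and Lebowitz [16], who derived broken translation symmetry from bounded charge fluctuations.

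Let $\mu$ be a probability measure on the vertices. For an edge $e$, let $s_e$ be the mass on one chosen side of $e$, and let $v_e$ be the mass within distance $2r$ of $e$. A vertex is within this distance of at most $4r+2$ edges of a path, so

$$\sum_{e\in\text{path}}v_e\le4r+2. \tag{10}$$

Call $e$ *$\eta$-balanced* if $|s_e-\frac12|\le\eta$. For $\eta<\frac16$ these edges form a path: an edge between two of them is also $\eta$-balanced, and three cannot meet at a vertex. The branches at a vertex are the $n$ components left when it is removed. A median is a vertex with no branch of mass above $\frac12$.

Let $\Lambda_a^b(s)$ be $0$ for $s\le a$, $1$ for $s\ge b$, and linear in between. I fix

$$\tau=\tfrac1{40},\qquad\chi_\eta(s)=1-\Lambda_\eta^{\eta+\tau}(|s-\tfrac12|),\qquad t_e=\Lambda_{1/2-\tau}^{1/2+\tau}(s_e). \tag{11}$$

The $t_e$ are the side masses of another probability measure $m(\mu)$. It is carried by the path of $\tau$-balanced edges, along which the $t_e$ are monotone when the sides are chosen consistently. If there is no such edge, $m(\mu)$ is the point mass at the median.

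I define the *centre* $z(\mu)$ by rounding the barycentre of $m(\mu)$ to a vertex, as follows. Regard each edge as a unit segment, cut it at distance $\sigma$ from its even end, and take the vertex of the piece that contains the barycentre. Here $\sigma$ is a single uniform random number in $(0,1)$, and expectations include the average over it. Sturm [17] proved that on a tree the distance between two barycentres is at most the Wasserstein-1 distance between the measures, which is $\sum_e|t_e-t_e'|$. Two centres can differ only if a cut separates the barycentres. Hence

$$\mathrm{Pr}_\sigma\big(z(\mu)\ne z(\mu')\big)\le\sum_e|t_e-t'_e|. \tag{12}$$

Let $\beta_u(\mu)\in\mathbb R^n$ list the branch masses at $u$ by colour, with their mean subtracted, and put $A(\mu)=\beta_{z(\mu)}(\mu)$. If $|\beta_u|<\frac1{24}$, every branch at $u$ has mass below $\frac13+\frac1{24}=\frac38$. There is then no $5\tau$-balanced edge, and $z=u$. Since $|A|\le1$, it follows that

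$$|A|\le24\min_u|\beta_u|,\qquad\text{and}\quad|A|\ge\tfrac1{24}\ \text{ if some edge is }5\tau\text{-balanced}. \tag{13}$$

I now prove Result 1. For even $\ell$, let $\mu_j$ be the normalized occupation measure of $u_{j\ell},\dots,u_{(j+1)\ell-1}$, and put $z_j=z(\mu_j)$ and $A_j=A(\mu_j)$. The vector $A_j$ depends only on the sites $I_j=\{j\ell+1,\dots,(j+1)\ell\}$. Until the end of this proof, $s_e,t_e$ refer to $\mu_0$, and $s'_e,t'_e$ to $\mu_1$ with the same side of $e$, while $v_e$ refers to $\frac12(\mu_0+\mu_1)$. I shall derive three inequalities for

$$a_\ell=\langle|A_0|^2\rangle,\qquad q_\ell=\Pr(z_0\ne z_1),\qquad b_\ell=\Big\langle\sum_ev_e^2(s_e-s_e')^2\Big\rangle. \tag{14}$$

The first inequality follows from translation invariance. For any measure put $\Psi(\mu)=\sum_ev_e(\mu)^2(3+y_e^2)$, where $y_e=s_e(\mu)-\frac12$. Then $0\le\Psi\le C$. Along a straight line in the $(v,y)$ plane with $|y|\le\frac12$, the second derivative of $v^2(3+y^2)$ is at least

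$$6\dot v^2-4|\dot v\,v\dot y|+2v^2\dot y^2\ge v^2\dot y^2.$$

Integrating this from the midpoint to both ends gives

$$\tfrac12\Psi(\mu_0)+\tfrac12\Psi(\mu_1)-\Psi\big(\tfrac12(\mu_0+\mu_1)\big)\ge\tfrac18\sum_ev_e^2(s_e-s'_e)^2.$$

The expectation of the left side telescopes as $\ell$ is doubled. Therefore

$$\sum_{k\ge1}b_{2^k}\le C. \tag{15}$$

The second inequality follows from $U(n)$ invariance, by a local rotation of the Mermin-Wagner kind. Let $g=\mathrm{diag}(e^{i\theta_c})$. Define $\Theta$ on the vertices so that it increases by $\theta_c$ from the even to the odd end of each edge of colour $c$, and put

$$W=\exp i\big[\Theta(z_{j+1})-\Theta(z_{j-1})\big]. \tag{16}$$

Splitting the difference at $u_{j\ell}$ and $u_{(j+1)\ell}$ shows that $W$ is the product of the rotation by $g$ on $I_j$, a unitary on $I_{j-1}$, and a unitary on $I_{j+1}$. Also $W=1$ when the two centres agree, so $\langle|W-1|^2\rangle\le8q_\ell$. By (a), conjugation with a global rotation gives a unitary with the same two properties for every $g\in U(n)$.

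Let $O$ act on $I_j$, let $O^g=W^*OW$ be its rotation, and let $O'$ be Hermitian and act outside $I_{j-1}\cup I_j\cup I_{j+1}$. Then $O'(O^g-O)=(W-1)^*OWO'+O'O(W-1)$, and the Schwarz inequality yields

$$|\langle O'(O^g-O)\rangle|\le2\sqrt{8q_\ell}\;\|O\|\,\langle O'^2\rangle^{1/2}. \tag{17}$$

The same holds when $O$ and $O'$ depend on $\sigma$, with the largest value of $\|O\|$. Each component of $A_j$ averages to zero over colour permutations. Hence $|\langle A_i\cdot A_j\rangle|\le C\sqrt{a_\ell q_\ell}$ for $|i-j|\ge2$.

Now join $K=2^{13}$ blocks. Their centres all coincide except with probability at most $Kq_\ell$. When they do, the vector $\beta$ of the joined block at that vertex is $K^{-1}\sum_jA_j$. By Eq. (13),

$$a_{K\ell}\le576\Big(\frac{3a_\ell}K+C\sqrt{a_\ell q_\ell}\Big)+Kq_\ell\le\tfrac12a_\ell+Cq_\ell. \tag{18}$$

The third inequality uses the local spin gap. Take $f_e=f(s_e,s'_e)$, where $f(s,s')=f(1-s,1-s')$ has Lipschitz constant $M$ and the edges with $f_e\ne0$ always lie on a path. Call $e$ *active* if some move changes $f_e$.

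A move at $x$ changes $s_e$ and $s'_e$ by at most $r/\ell$, and only for the boundedly many edges within distance $r$ of $u_x$. For a given $e$, at most $2r\ell v_e$ values of $x$ can do so, because the move must involve a position of the two blocks at which the walk is within distance $2r$ of $e$. Thus $\sum_x|\nabla_xF|^2\le CM^2\ell^{-1}\sum_{e\text{ active}}v_e$. Since $F$ acts on $2\ell$ sites, Eqs. (5), (8) and (9) give

$$\Big\langle\sum_ef_e^2\Big\rangle\le CM^2\Big\langle\sum_{e\text{ active}}v_e\Big\rangle. \tag{19}$$

Fix $0<\delta<\tau$, and let $\ell$ be large, in particular $\ell\ge8r/\delta$. Let $N$ be the expected number of $3\tau$-balanced edges of $\mu_0$. For $f=\chi_{3\tau}(s)$, all active edges are $5\tau$-balanced. Eqs. (10), (13) and (19) then show that

$$N\le Ca_\ell. \tag{20}$$

Next, with $\Lambda_+=\Lambda_{1/2+\tau/2}^{1/2+\tau}$, consider

$$\begin{aligned}f^{(1)}&=\chi_\tau(s)\,\Lambda_{\delta/2}^\delta(|s-s'|),\qquad f^{(2)}=\chi_\tau(s')\,\Lambda_{\delta/2}^\delta(|s-s'|),\\ f^{(3)}&=\Lambda_+(s)\Lambda_+(1-s')+\Lambda_+(1-s)\Lambda_+(s').\end{aligned} \tag{21}$$

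The first two are supported on paths of balanced edges. The third is supported on the path from a median of $\mu_0$ to a median of $\mu_1$. All three have $M\le C/\delta$. In each case an active edge is $3\tau$-balanced in one of the blocks and has $|s_e-s'_e|\ge\delta/4$. For such an edge,

$$v_e\le\delta^3+\delta^{-3}v_e^2\le\delta^3+16\,\delta^{-5}v_e^2(s_e-s_e')^2.$$

By Eq. (19), the expected number of edges at which one of the three functions equals 1 is therefore at most $C\delta N+C\delta^{-7}b_\ell$.

Consider any other edge. If it is $\tau$-balanced in one of the blocks, then $|s_e-s'_e|<\delta$, and so $|t_e-t'_e|\le\delta/2\tau$. If it is $\tau$-balanced in neither, then $t_e=t'_e$. From Eqs. (12) and (20) one obtains

$$q_\ell\le C\delta\,a_\ell+C\delta^{-7}b_\ell. \tag{22}$$

For a small enough fixed $\delta$, Eqs. (18) and (22) give $a_{K\ell}\le\frac34a_\ell+Cb_\ell$ for all large $\ell$. Together with Eq. (15) and $a_\ell\le1$, this implies

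$$\sum_k\,(a_{2^k}+q_{2^k})<\infty. \tag{23}$$

By the Borel-Cantelli lemma, almost surely $z_0=z_1$ and $|A_0|,|A_1|<\frac1{24}$ for all large $\ell=2^k$. All branches at this vertex then have mass below $\frac38$ in the doubled block as well, so it is also the centre at the next scale. The centre of $u_0,\dots,u_{2^k-1}$ is therefore eventually a fixed vertex $z_\infty$.

Starting the walk one step later changes the masses by at most $2^{-k}$. Every vertex other than $z_\infty$ has a branch of mass above $\frac58$, so the later walk has the same limiting centre. Its starting point has moved by one edge. Thus

$$Y=(-1)^{\mathrm{dist}(u_0,z_\infty)}\quad\text{satisfies}\quad TY=-Y. \tag{24}$$

Let $Y_k$ be the parity $\pm1$ of the vertex whose branches each hold less than $\frac38$ of $u_0,\dots,u_{2^k-1}$, and zero if there is no such vertex. Then $Y_k\to Y$ in mean square, so one can define

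$$\omega_\pm(O)=\lim_{k\to\infty}\langle O\,(1\pm Y_k)\rangle. \tag{25}$$

By Eq. (24), $Y_k$ may be replaced here by any even translate, in particular by one far from $O$. This shows that $\omega_\pm$ are positive. Eq. (24) also shows that they are normalized and exchanged by $T$. They are ground states because the ground states form a face of the set of all states [18].

Finally, apply Eq. (17) with $O'$ a distant even translate of $Y_k$. Since $q_\ell\to0$ along powers of two, $\omega_\pm$ are $SU(n)$ invariant. Taking $D_k$ to be the $SU(n)$ average of $Y_k$ gives Eq. (6), and Result 1 is proved.

For Result 2 no local gap is available, and I need a substitute. Let $\mu_{[\ell]}$ be the occupation measure of $u_0,\dots,u_{\ell-1}$. Let $p(\ell,\epsilon)$ be the probability that it has a $2\tau$-balanced edge with $v_e>\epsilon$. I claim that in *every* symmetric state

$$\lim_{\ell\to\infty}p(\ell,\epsilon)=0\qquad\text{for all }\epsilon>0. \tag{26}$$

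To prove this, first take the limit of $\mu_{[\ell]}$. On square-integrable functions of a configuration and a vertex, the map $(U\xi)(\mathbf c,u)=\xi(T\mathbf c,c_1u)$ is unitary, and $U^x\delta_{u_0}=\delta_{u_x}$. By the mean ergodic theorem, the forward and backward occupation measures converge in this space to the same invariant limit $\mu_\infty$. Let $G$ be the invariant event $\mu_\infty\ne0$. Outside $G$, $\max_ev_e\to0$ in probability, as Eq. (26) requires.

On $G$, the distance from $u_x$ to the finite set where $\mu_\infty$ is largest is a stationary sequence of finite random variables. The expected mass far from this set is thus small uniformly in $\ell$. Hence $\mu_\infty$ has total mass one on $G$, and $\mu_{[\ell]}\to\mu_\infty$ in total variation, in probability. It remains to show that $\mu_\infty$ has no $3\tau$-balanced edge on $G$.

This will follow from the absence of magnetic long-range order: for every local $O$ with zero $U(n)$ average,

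$$(O,O)\equiv\lim_{X\to\infty}\frac1X\sum_{y=1}^X\langle O^*\,T^{2y}O\rangle=0. \tag{27}$$

The limit exists for all operators on the sites $1,\dots,k$, with $k$ even, and defines a non-negative $U(n)$-invariant form. It suffices to show that operators of non-zero weight are null. The quotient by the null space then has only the zero weight, and is a trivial representation. So take $O=|\alpha\rangle\langle\alpha'|$, where the colour strings $\alpha,\alpha'$ have different weights, and hence different products $w_\alpha\ne w_{\alpha'}$.

The correlation in Eq. (27) is a sum of elements $\rho(\mathbf c,\mathbf c')$ of the density matrix of a large interval. Here $\mathbf c$ has $\alpha,\alpha'$ in the two places, $\mathbf c'$ has $\alpha',\alpha$, and they agree elsewhere. Each term is at most $\sqrt{\Pr(\mathbf c)\Pr(\mathbf c')}$ in modulus. By (b), it vanishes unless the product $w$ of the colours between the two places satisfies

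$$w_\alpha\,w\,w_{\alpha'}=w_{\alpha'}\,w\,w_\alpha. \tag{28}$$

The even words form a free group. In it, the solutions of Eq. (28) form at most one coset of the centralizer of $w_{\alpha'}^{-1}w_\alpha$, which is infinite cyclic. There are thus $O(d)$ solutions of length $d$. By (c), all $n(n-1)^{d-1}$ words of length $d$ are equally likely. The terms with $|w|>R$ therefore contribute an amount that tends to zero as $R\to\infty$, uniformly in $y$.

For the other terms, fix $\zeta>0$ and consider the occupation measures of $u_{-\ell+1},\dots,u_0$ and of $u_k,\dots,u_{k+\ell-1}$, with $2y>k+\ell$. Call a configuration *matched* if the vertices of mass above $\zeta$ form the same non-empty set for both. Passing from $\mathbf c$ to $\mathbf c'$ keeps the first set and multiplies the second by $w_{\alpha'}w_\alpha^{-1}$. This element has infinite order and preserves no finite non-empty set, so $\mathbf c$ and $\mathbf c'$ cannot both be matched. By the Schwarz inequality, these terms contribute at most

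$$2\big[\Pr(G,\ \text{not matched})+\Pr(\text{not }G,\ |w|\le R)\big]^{1/2}. \tag{29}$$

The average over $y$ of the second probability tends to zero, because $\mu_\infty=0$ outside $G$. For all but countably many $\zeta$, the first tends to $\Pr(G,\ \max\mu_\infty\le\zeta)$ as $\ell\to\infty$. Letting $\zeta\to0$ and then $R\to\infty$ proves Eq. (27).

Now put $Z=\sum_e\chi_{3\tau}(s_e(\mu_\infty))\,\varphi_e$ on $G$, and $Z=0$ elsewhere. The bounded function $\tanh Z$ is translation invariant and odd under the exchange of colours 1 and 2. Approximating it in mean square by odd local functions, one finds from Eq. (27) that $Z=0$ almost surely. The average over automorphisms that gave Eq. (8) then shows that $\mu_\infty$ has no $3\tau$-balanced edge. This proves Eq. (26).

I turn to the ring. Read and Saleur [19] decomposed its Hilbert space under the algebra of $P_1,\dots,P_L$. One summand is the span $\mathcal V$ of the non-crossing valence-bond states. The others have $2j>0$ unpaired spins. The multiplicity space of each is an eigenspace of the two-step cyclic shift, acting on the $2j$-spin tensors annihilated by all contractions of cyclic neighbours.

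For $n\ge3$ each such eigenspace has dimension at least two. Indeed, it contains Fourier sums of the two-step shifts of the colour strings $(12)^{j-1}13$ and $(21)^{j-1}23$. A unique ground state $\psi$ must therefore lie in $\mathcal V$. Then $|\psi\rangle\langle\psi|$ is a polynomial in $P_1,\dots,P_{L-1}$, the walk is closed, and Eqs. (8) and (9) hold on the ring.

Take a sequence of lengths as in the second part of Result 2. It is enough to treat a subsequence along which the ground states converge locally. Their limit is a symmetric state. Fix $\epsilon>0$ and $\ell\ge r/\tau$, and define

$$\bar\mu=\frac1L\sum_Bm(\mu_B),\qquad\bar v_e=\frac1L\sum_Bv_e(\mu_B)\,\mathbf 1(e\text{ is }2\tau\text{-balanced for }\mu_B), \tag{30}$$

where $B$ runs over all $L$ blocks of $\ell$ consecutive positions, with occupation measures $\mu_B$. Let $\bar s_e$ be the side masses of $\bar\mu$.

A move touches at most $2\ell$ blocks. It changes $t_e(\mu_B)$ by at most $C/\ell$, and only when $e$ is $2\tau$-balanced for $\mu_B$. The Schwarz inequality over the touched blocks, with the counting that led to Eq. (19), gives

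$$|\nabla_x\bar s_e|\le\frac CL,\qquad\sum_x|\nabla_x\bar s_e|^2\le\frac CL\,\bar v_e. \tag{31}$$

Let $\bar N_\eta$ be the expected number of $\eta$-balanced edges of $\bar\mu$, and let $V_\eta$ be the expected sum of $\bar v_e$ over them. Take $F$ as in Eq. (8) with $f_e=\chi_\eta(\bar s_e)$. The vector $F\psi$ is orthogonal to all singlets, so its mean excitation energy is at least $\kappa/L$. For large $L$, Eqs. (8), (9) and (31) give

$$\bar N_\eta\le CV_{\eta+2\tau},\qquad\eta=\tau,\ 3\tau. \tag{32}$$

By Eq. (10), $V_{5\tau}\le4r+2$, and so $\bar N_{3\tau}\le C$. Now separate the terms of Eq. (30) with $v_e\le\epsilon$ from the rest, and use Eq. (10) for the latter. One finds

$$\limsup_{L\to\infty}V_{3\tau}\le C\,[\epsilon+p(\ell,\epsilon)]. \tag{33}$$

The trial state is $\bar Y\psi$, where $\bar Y$ is the mean parity $\pm1$ of a vertex under $m(\bar\mu)$. Translation reverses the sign of $\bar Y$, so this state differs from $\psi$ in momentum by $\pi$. One has $\bar Y^2=1$ unless $\bar\mu$ has a $\tau$-balanced edge. A move changes $\bar Y$ by at most $\tau^{-1}\sum_e|\nabla_x\bar s_e|$, where the sum runs over the $2\tau$-balanced edges of $\bar\mu$ within distance $r$ of $u_x$. Hence, by Eqs. (9), (31) and (32),

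$$\langle\bar Y^2\rangle\ge1-CV_{3\tau},\qquad\langle\bar Y(H-E_0)\bar Y\rangle\le\frac CL\,V_{3\tau}. \tag{34}$$

The constants do not depend on $\ell$ or $\epsilon$. Let $L\to\infty$, then $\ell\to\infty$, and then $\epsilon\to0$. Eqs. (26), (33) and (34) show that the lowest excitation energy at this momentum is $o(1/L)$. If Eq. (7) failed, then $E_1-E_0\ge\kappa/L$ along some sequence, and what has just been proved would contradict this. Result 2 follows.

These results give no closed formula like Eq. (2) for a general Hamiltonian, and they do not decide for given couplings whether the hypothesis of Result 1 holds. They do restrict what a finite-size calculation can find. A conformal point with a unique vacuum has $L(E_1-E_0)$ tending to a positive constant, and Eq. (7) excludes this for every choice of couplings in Eq. (3). When Result 1 applies, the order can also be seen without selecting either dimer state. By Eq. (24), the correlation function $(-1)^x\langle Y_k\,T^xY_k\rangle$ tends to 1 as $k\to\infty$, uniformly in the distance $x$.

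&nbsp;
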